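# A short proof of the convergence to the hyperbolic Brownian plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budzinski proved that near-critical planar stochastic hyperbolic triangulations converge, after rescaling, to the hyperbolic Brownian plane. We give a simpler proof of the full theorem. The central difficulty is to show that the hull perimeter of the UIPT converges jointly with the metric. We obtain this from a second-moment computation that compares two radii. No functional limit theorem for hulls, Lévy process or continuous-state branching process is used.

## 1. The theorem

All triangulations are rooted and of type I, so loops and multiple edges are allowed. Let $\lambda_c=1/(12\sqrt3)$. For $0<\lambda\le\lambda_c$, define $h\in(0,\frac14]$ by $\lambda=h(1+8h)^{-3/2}$, and put $\alpha=8+1/h$. The *planar stochastic hyperbolic triangulation* $\mathbb T_\lambda$ [C, B1] is the random one-ended triangulation of the plane with law

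$$
\mathbb P(t\subset\mathbb T_\lambda)=\lambda^{|t|-1}c_p(\lambda),\qquad 
\sum_{p\ge1}c_p(\lambda)\,y^{p-1}=\frac1{(1-\alpha y)\sqrt{1-4h\alpha y}}. \tag{1}
$$

Here $t$ is a finite triangulation with $|t|$ vertices and a simple hole of perimeter $p$, and $t\subset T$ means that $T$ is obtained by filling the hole. The map $\mathbb T=\mathbb T_{\lambda_c}$ is the uniform infinite planar triangulation (UIPT).

As in [B2, §1.2], we take (1) as the definition of the model. The series is forced by the first formula and $c_1=1$. Indeed, let $Z_p$ count triangulations of the $p$-gon with weight $\lambda$ per inner vertex. Revealing one triangle gives $c_p=\lambda c_{p+1}+2\sum_{i=0}^{p-1}c_{p-i}Z_{i+1}$. So the series equals $\lambda/(\lambda-y+2\sum_pZ_py^p)$, and [K2, formula (4)] evaluates it.

For a triangulation $T$, let $T/n$ be its metric graph with edges of length $1/n$ and mass $1/(3n^4)$ on each vertex, pointed at the root vertex. For a pointed measured space $X$, let $B_r(X)$ be the closed ball around the root. The *hull* $\overline B_r(X)$ is the union of $B_r(X)$ and the bounded components of its complement. Balls and hulls carry the restricted distance and measure.

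Let $\mathcal P$ be the Brownian plane, with volume measure $\mu$. The volume and perimeter of its hull are

$$
V_r=\mu(\overline B_r(\mathcal P)),\qquad P_r=\lim_{\varepsilon\to0}A_r^\varepsilon,\qquad\text{where}\quad A^\varepsilon_r=\varepsilon^{-2}\mu\big(B_{r+\varepsilon}(\mathcal P)\setminus\overline B_r(\mathcal P)\big). \tag{2}
$$

The limit exists in probability [CL2, Proposition 1.1], and $P_0=V_0=0$. Set

$$
\Phi_r=e^{-2V_r}e^{P_r}\int_0^1e^{-3P_rx^2}\,dx .
$$

**Theorem** (Budzinski [B1, Theorem 1]). *Suppose that $\lambda_n=\lambda_c\big(1-\frac2{3n^4}\big)+o(n^{-4})$. Then $\mathbb T_{\lambda_n}/n$ converges in law, for the local Gromov–Hausdorff–Prokhorov (GHP) topology, to a random locally compact space $\mathcal P^h$. Its law is characterized by*

$$
\mathbb E\big[f(\overline B_r(\mathcal P^h))\big]=\mathbb E\big[\Phi_{2r}\,f(\overline B_r(\mathcal P))\big] \tag{3}
$$

*for all $r\ge0$ and all bounded measurable $f$.*

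### Previous work

To my knowledge, the only earlier proof is that of [B1]. A hull of $\mathbb T_\lambda$ is a hull of $\mathbb T$ biased by a function of its perimeter and volume. One must therefore show that these two quantities converge jointly with the metric. For this, [B1] combines three ingredients:

- the functional limit theorem for the perimeter and volume processes of the UIPT, proved by peeling in [CL3] (see [M] for an approach by generating functions);
- the description of the same processes in $\mathcal P$ as a time-reversed continuous-state branching process with marked jumps [CL2];
- a reconstruction of the perimeter from the small jumps of the volume, using a stable process conditioned to stay positive and a Lamperti time change.

### What is new

**All three ingredients are replaced by Proposition 3 below.** The law of the exterior of a UIPT hull depends on the radius only through the perimeter. The likelihood ratio between two radii is an explicit exponential function of that perimeter. Together with the definition (2), this identifies the limit. In statistical language, the perimeter is a sufficient statistic for the radius. The only input this argument adds is Krikun's exact formula for the law of a single perimeter.

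The other steps also become shorter.

- The density of $\mathbb T_\lambda$ has an exact integral form, (11), from which $\Phi$ can be read off.
- A one-line monotonicity replaces the two-variable Stirling estimate and the a priori bounds on UIPT hulls.
- Hulls are treated as sublevel sets of one Lipschitz function. This replaces both the appendix of [B1] and its projective-limit construction.

I keep from [B1] the change of measure and the computation of $\mathbb E[\Phi_r]$. The idea of reaching $\mathcal P$ through large finite maps is from [CL1, B1]. The process-level convergence [B1, Theorem 2] is neither needed nor reproved.

## 2. Inputs

Define $b_p=2p\,4^{-p}\binom{2p}p$. Then $\sum_{p\geq 1} b_py^{p-1}=(1-y)^{-3/2}$, so $c_p(\lambda_c)=12^{p-1}b_p$.

**(I1) Enumeration** ([K2]; see [CL4, §2.1]). The number of triangulations of the $p$-gon with $j\ge1$ inner vertices is

$$
\tau_{j,p}=p\binom{2p}p\frac{4^{j-1}(2p+3j-5)!!}{j!\,(2p+j-1)!!},\qquad\text{and}\qquad \tau_{j,1}\sim \text{const}\cdot\lambda_c^{-j}j^{-5/2}.
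$$

There are $\tau_{N-1,1}$ triangulations of the sphere with $N\geq 3$ vertices. Let $T_N$ be a uniform one.

**(I2) One discrete perimeter** ([K1]; for type I see [CL4] and [M, §2.3]). For an integer $k\ge1$ and a triangulation $T$ of the plane, let $H_k(T)$ be the union of the faces having a vertex at distance less than $k$ from the root, together with the finite components of the complement. It has one simple hole, all of whose vertices are at distance $k$ from the root. The perimeter $L_k$ of $H_k(\mathbb T)$ has law

$$
\mathbb P(L_k=p)=\frac{b_p}{(k+1)^{3}}\Big(1-\frac1{(k+1)^2}\Big)^{p-1}.
$$

**(I3) The Brownian map $\mathcal S$.** It is a geodesic space homeomorphic to the sphere [LP], with a non-atomic probability measure. Let $S_N$ be $T_N$ with edges of length $(3/N)^{1/4}$ and mass $1/N$ per vertex. Then $S_N\to\mathcal S$ in law for the pointed GHP topology ([L], [CL4, Theorem 6]).

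Write $K\cdot X$ for $X$ with distances multiplied by $K$ and masses by $K^4$. As $K\to\infty$, $K\cdot\mathcal S\to\mathcal P$ in law for the local GHP topology [CL1, Theorem 1]. In particular $\mathcal P$ is scale invariant.

The statement in [CL4] leaves out the root, and that in [CL1] leaves out the measure. Both proofs use a coding by an interval, in which the root is time $0$ and the volume is Lebesgue measure. We use the two results in the same pointed, measured form as [B1].

**(I4) One continuum hull** ([CL2, Proposition 1.2(i) and Theorem 1.4]). For $r>0$, the variable $P_r$ has the Gamma law with shape $3/2$ and rate $3/(2r^2)$. With $\theta=\sqrt2\,r$,

$$
\mathbb E\big[e^{-2V_r}\,\big|\,P_r\big]=\frac{\theta^3\cosh\theta}{\sinh^3\theta}\exp\Big(-P_r\Big(1+\frac3{\sinh^2\theta}-\frac3{\theta^2}\Big)\Big).
$$

**Topology.** Let $\mathbb L$ be the Polish space of pointed, boundedly compact length spaces with a boundedly finite measure [ADH, §2.3]. Its metric is

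$$\int_0^\infty e^{-R}\big(1\wedge d_{GHP}(B_R(X),B_R(X'))\big)\,dR .$$

A family is relatively compact if, for each $R$, its $R$-balls have uniformly bounded masses and covering numbers.

If $X_n\to X$, all these spaces embed isometrically in one boundedly compact space so that the roots converge, the balls converge in Hausdorff distance, and the measures converge vaguely ([GM, Proposition 1.9], with constant curves). We always use such an embedding.

## 3. Hulls

The *height* $\|x\|$ of a point is its distance to the root. We use the following familiar chain argument.

**Shadowing.** Let $X,X'$ be geodesic subspaces of a metric space, with roots at most $\varepsilon$ apart. Let $\gamma$ be a compact path in $X$ that stays within $\varepsilon$ of $X'$. Choose a point of $X'$ within $\varepsilon$ of each endpoint. Then these two points are joined in $X'$ by a path whose minimal height is at least that of $\gamma$ minus $4\varepsilon$.

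To see this, mark points along $\gamma$ at successive distances at most $\varepsilon$. Move each by at most $\varepsilon$ into $X'$, and join consecutive points by geodesics. These have length at most $3\varepsilon$.

**The escape level.** For an unbounded $X\in\mathbb L$, put

$$
\ell(x)=\sup\Big\{\min_{z\in\gamma}\|z\|\;:\;\gamma\text{ is a path from $x$ to infinity}\Big\}.
$$

By Arzelà–Ascoli, every unbounded component of $\{\|\cdot\|>r\}$ contains the tail of a geodesic ray. Hence

$$\overline B_r(X)=\{\ell\le r\}.$$

Clearly $\ell\le\|\cdot\|$. Prepending a geodesic to a path gives $\ell(y)\ge\min\big(\ell(x),\|x\|-d(x,y)\big)$. So $\ell$ is $1$-Lipschitz, and it is locally constant on the open set $\{\ell<\|\cdot\|\}$. By separability it takes only countably many values on that set.

Call $r>0$ *regular* if it is not one of these values and the sets $\{\ell=r\}$ and $\{\|\cdot\|=r\}$ have measure zero. All but countably many $r$ are regular. By Fubini's theorem and scaling, each fixed $r>0$ is a.s. regular for $\mathcal P$.

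If $r$ is regular, then $\{\ell<r\}$ is dense in $\overline B_r(X)$. Indeed, a point with $\ell=r$ has height $r$, and we can approach it along a geodesic from the root.

**Lemma 1.** *Let $X_n\to X$ in $\mathbb L$, with each $X_n$ unbounded. Assume that for every $s$ the radii of the hulls $\overline B_s(X_n)$ are bounded in $n$. Then the hulls of $X$ are compact. If $r$ is regular for $X$ and $r_n\to r$, then $\overline B_{r_n}(X_n)\to\overline B_r(X)$ in the GHP sense.*

*Proof.* We claim that

$$
\ell_n(x_n)\to\ell(x)\quad\text{whenever } x_n\in X_n \text{ and } x_n\to x. \tag{4}
$$

Let $0\le u<\ell(x)$, and let $R$ bound the radii of the hulls $\overline B_u(X_n)$. Follow a path from $x$ that stays above height $u$ until its height exceeds $R+1$, and shadow it in $X_n$. For large $n$, this joins $x_n$ to a point outside $\overline B_u(X_n)$ while staying above height $u$. So $\ell_n(x_n)>u$.

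Conversely, suppose that $\ell_n(x_n)>u'>u\geq 0$ for infinitely many $n$. Follow a path from $x_n$ that stays above height $u'$ until it reaches a large height $M$, and shadow it in $X$. This shows that the component of $x$ in $\{\|\cdot\|>u\}$ reaches height $M-1$. As $M$ is arbitrary, $\ell(x)>u$. This proves (4).

By (4), the radius of $\overline B_s(X)$ is at most the supremum of the radii of $\overline B_{s+1}(X_n)$. So the hulls of $X$ are compact.

Again by (4), all limit points of the sets $\{\ell_n\le r_n\}$ lie in $\{\ell\le r\}$, and each point of the dense subset $\{\ell<r\}$ is a limit of points of these sets. This gives Hausdorff convergence.

Finally, $\mathbf 1\{\ell_n(x_n)\le r_n\}\to\mathbf 1\{\ell(x)\le r\}$ whenever $x_n\to x$ and $x$ is outside the null set $\{\ell=r\}$. By the extended continuous mapping theorem, the restricted measures converge weakly. ∎

**Discrete hulls.** Let $T$ be a triangulation of the plane with edges of length $1$, and write $H_k=H_k(T)$. The exterior of $H_k$, including its boundary, is connected and has height at least $k$. A path from a vertex of $H_k$ to infinity must visit a boundary vertex. Therefore

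$$
\{\ell<k\}\subset H_k,\qquad \{\text{vertices of }H_k\}\subset\{\ell\le k\}. \tag{5}
$$

Refilling the hole does not change the heights inside $H_k$. So if $t$ is a possible value of $H_k$, then

$$
H_k(T)=t\iff t\subset T. \tag{6}
$$

Moreover,

$$
\text{if }2u<k,\text{ the measured metric space }\overline B_u(T)\text{ is a function of }H_k. \tag{7}
$$

Indeed, $\overline B_u(T)$ consists of the points of $H_k$ from which every path to $\partial H_k$ meets $B_u(T)$. Consider a geodesic between two such points. Each of its excursions out of $\overline B_u(T)$ joins two points of height $u$. The excursion thus has length at most $2u$ and stays at height at most $2u$. So the geodesic stays in $H_k$.

From now on, $k_n(r)=\lfloor rn\rfloor+1$.

## 4. The UIPT converges to the Brownian plane

**Proposition 2.** *The spaces $X_n=\mathbb T/n$ converge in law to $\mathcal P$. For every $s$, the radii of the hulls $\overline B_s(X_n)$ are tight.*

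*Proof.* By (I1), increasing $p$ by one multiplies $\tau_{j,p}/c_p(\lambda_c)$ by $\frac{2p+3j-3}{3(2p+j+1)}<1$. Hence $\tau_{j,p}\le c_p(\lambda_c)\,\tau_{j,1}$. (A version with an unspecified constant is in [CL4, §2.1].)

Fix $\delta\in(0,1)$. For large $N$ and all $t$ with $|t|\le\delta N$, we get

$$
\mathbb P(t\subset T_N)=\frac{\tau_{N-|t|,p}}{\tau_{N-1,1}}\le c_p(\lambda_c)\frac{\tau_{N-|t|,1}}{\tau_{N-1,1}}\le(1-\delta)^{-3}\,\mathbb P(t\subset\mathbb T). \tag{8}
$$

The root of $\mathcal S$ has no mass, and its complement is path connected. By compactness, we can choose $a>0$ and then $b>0$ so that both of the following hold with probability greater than $1-\delta$:

- the ball $B_{2a}(\mathcal S)$ has mass less than $\delta$;
- the set $\{\|\cdot\|\ge a\}$ lies in a single component of $\{\|\cdot\|>2b\}$.

By (I3), Skorokhod's representation theorem and shadowing, the following event then has probability at least $1-\delta$ for large $N$: the ball $B_{2a}(S_N)$ has mass less than $\delta$, and any two points outside it are joined by a path above height $b$.

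Let $1\le k\le b(N/3)^{1/4}$, and take the union of the faces of $T_N$ having a vertex at graph distance less than $k$ from the root. On the event above, all vertices outside $B_{2a}(S_N)$ lie in one component of the complement of this union. Fill in the other components. We obtain a possible value $H$ of $H_k$, with $H\subset T_N$ and all its vertices in $B_{2a}(S_N)$. In particular $|H|\le\delta N$. Off the event, leave $H$ undefined.

By (6) and (8), $\mathbb P(H_k(\mathbb T)=t)\ge(1-\delta)^3\,\mathbb P(H=t)$ for every $t$. So we can couple $T_N$ and $\mathbb T$ so that $H=H_k(\mathbb T)$ with probability at least $(1-\delta)^4\geq 1-4\delta$.

Now fix $R>0$ and an integer $K\ge(2R+1)/b$. Take $N=3(Kn)^4$ and $k=k_n(2R)$, so that $T_N/n=K\cdot S_N$. When the coupling succeeds, (5) shows that $\overline B_{2R}(X_n)$ has radius at most $2aK+1$. This proves tightness.

On the same event, $B_R(X_n)=B_R(K\cdot S_N)$, because geodesics between points of $B_R$ stay in $B_{2R}$. Hence, for every $1$-Lipschitz $f:\mathbb L\to[0,1]$,

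$$
\limsup_{n\to\infty}\big|\mathbb E f(X_n)-\mathbb Ef(K\cdot\mathcal S)\big|\le4\delta+e^{-R}.
$$

Let $K\to\infty$ using (I3), and then let $\delta\to0$ and $R\to\infty$. ∎

Apply Skorokhod's theorem to $X_n$ together with the radii of $\overline B_s(X_n)$, $s\in\mathbb N$. Every subsequence then has a further subsequence along which we can realize $\mathcal P$, and one copy of $\mathbb T$ for each $n$, so that $X_n\to\mathcal P$ and the hypotheses of Lemma 1 hold almost surely. **In Sections 5 and 6 we work in such a realization.**

## 5. The perimeter, by comparing two radii

For $r>0$ and $k=k_n(r)$, put

$$
V_{n,r}=\frac{|H_k(\mathbb T)|}{3n^4},\qquad P_{n,r}=\frac{2L_k}{3n^2}.
$$

**Proposition 3.** *For every $r>0$, $(V_{n,r},P_{n,r})\to(V_r,P_r)$ in probability.*

*Proof.* Define the discrete analogue of $A_r^\varepsilon$ by

$$
A_{n,r}^\varepsilon=\frac{\#\{\text{vertices outside }H_k(\mathbb T)\text{ within distance }\varepsilon n\text{ of its boundary}\}}{3n^4\varepsilon^2}.
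$$

The vertices counted are those of $B_{k/n+\varepsilon}(X_n)$ that are not in $H_k$. By (5), the vertex set of $H_k$ lies between those of $\overline B_{(k-1)/n}(X_n)$ and $\overline B_{k/n}(X_n)$. Since $r$ and $r+\varepsilon$ are a.s. regular, Lemma 1 gives

$$
V_{n,r}\to V_r\quad\text{and}\quad A_{n,r}^\varepsilon\to A_r^\varepsilon\qquad\text{a.s.} \tag{9}
$$

It remains to treat the perimeter. By (I2), $\mathbb E[y^{L_k-1}]=(1+k(k+2)(1-y))^{-3/2}$. So the Laplace transform of $P_{n,r}$ at $u\geq 0$ tends to $(1+2ur^2/3)^{-3/2}$, which means that $P_{n,r}\to P_r$ *in law*.

Now compare $k$ with $k'=k_n(r/2)$. The factor $b_p$ in (I2) cancels in the ratio, so

$$
\frac{\mathbb P(L_{k'}=p)}{\mathbb P(L_k=p)}=w_n\Big(\frac{2p}{3n^2}\Big),
$$

where $w_n$ is an exponential function that converges uniformly on $[0,\infty)$ to

$$w(z)=8e^{-9z/(2r^2)}.$$

By (I4), $w$ is also the ratio of the densities of $P_{r/2}$ and $P_r$.

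By (1) and (6), conditionally on $H_k(\mathbb T)$, the law of the map filling the hole depends only on the perimeter, and not on $k$. The variables $A^\varepsilon_{n,r/2}$ and $A^\varepsilon_{n,r}$ are the same function of the maps filling $H_{k'}$ and $H_k$ respectively. Therefore

$$
\mathbb E\big[w_n(P_{n,r})\,w(A^\varepsilon_{n,r})\big]=\mathbb E\big[w(A^\varepsilon_{n,r/2})\big].
$$

Using (9) at both radii and $0\le w\le8$, we deduce

$$
\limsup_{n\to\infty}\Big|\mathbb E\big[w(P_{n,r})\,w(P_r)\big]-\mathbb E\big[w(A^\varepsilon_{r/2})\big]\Big|\le8\,\mathbb E\big|w(A_r^\varepsilon)-w(P_r)\big|.
$$

Letting $\varepsilon\to0$ and using (2) gives

$$
\mathbb E\big[w(P_{n,r})\,w(P_r)\big]\longrightarrow\mathbb E\big[w(P_{r/2})\big]=\mathbb E\big[w(P_r)^2\big].
$$

Convergence in law also gives $\mathbb E[w(P_{n,r})^2]\to\mathbb E[w(P_r)^2]$. Expanding the square, we conclude that

$$\mathbb E\big[(w(P_{n,r})-w(P_r))^2\big]\to0 .$$

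Since $w$ has a continuous inverse, $P_{n,r}\to P_r$ in probability. ∎

## 6. The density

By (1) and (6), the law of $H_k(\mathbb T_{\lambda_n})$, for $k=k_n(s)$, has density

$$
D_{n,s}=\Big(\frac{\lambda_n}{\lambda_c}\Big)^{|H_k(\mathbb T)|-1}\,\frac{c_{L_k}(\lambda_n)}{c_{L_k}(\lambda_c)}
$$

with respect to the law of $H_k(\mathbb T)$.

**Lemma 4.** *For every $s>0$, $D_{n,s}\to\Phi_s$ in $L^1$.*

*Proof.* We use twice the elementary integral

$$
\int_0^1(A+Bx^2)^{-3/2}\,dx=\frac1{A\sqrt{A+B}}\qquad(A>0,\ B\ge0). \tag{10}
$$

Put $\eta=1-4h$. For small $y\geq 0$, take $A=1-\alpha y$ and $B=\eta\alpha y$. The series in (1) becomes $\int_0^1\big(1-\alpha y(1-\eta x^2)\big)^{-3/2}dx$. Extracting coefficients gives the exact formula

$$
\frac{c_p(\lambda)}{c_p(\lambda_c)}=\Big(\frac\alpha{12}\Big)^{p-1}\int_0^1(1-\eta x^2)^{p-1}\,dx. \tag{11}
$$

Next,

$$
\frac\lambda{\lambda_c}=\frac{1-\eta}{(1-2\eta/3)^{3/2}}=1-\frac{\eta^2}6+O(\eta^3),\qquad\frac\alpha{12}=1+\frac\eta3+O(\eta^2).
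$$

So the hypothesis on $\lambda_n$ says that $\eta_n\sim2/n^2$. Recall that $|H_k|=3n^4V_{n,s}$ and $L_k=\frac32n^2P_{n,s}$. By (11) and Proposition 3, the three factors of $D_{n,s}$ converge in probability to $e^{-2V_s}$, $e^{P_s}$ and $\int_0^1e^{-3P_sx^2}dx$ respectively.

Since $\mathbb E[D_{n,s}]=1$, Scheffé's lemma reduces the claim to $\mathbb E[\Phi_s]=1$. Let $\theta=\sqrt2\,s$. Integrating the formula of (I4) against the Gamma law of rate $3/\theta^2$ gives

$$
\mathbb E\big[e^{-2V_s+(1-3x^2)P_s}\big]=\cosh\theta\,\big(1+x^2\sinh^2\theta\big)^{-3/2}.
$$

By (10), the integral of the right-hand side over $x\in[0,1]$ equals $1$. ∎

## 7. Proof of the theorem

Let $Y_n=\mathbb T_{\lambda_n}/n$. Take $r>0$, $s\ge2r$, and a bounded function $f$ that is continuous for the GHP topology. Since $k_n(s)>2rn$, we can apply (7). Lemmas 1 and 4 then give

$$
\mathbb E\big[f(\overline B_r(Y_n))\big]=\mathbb E\big[D_{n,s}\,f(\overline B_r(X_n))\big]\longrightarrow\mathbb E\big[\Phi_s\,f(\overline B_r(\mathcal P))\big]. \tag{12}
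$$

The limit does not depend on the subsequence chosen in Section 4, so the left-hand side converges along the full sequence. The left-hand side does not involve $s$, so the limit is the same for all $s\ge2r$.

Thus the hulls $\overline B_r(Y_n)$ converge in law for every $r>0$. In particular their radii are tight. They contain the balls $B_r(Y_n)$, so $(Y_n)$ is tight in $\mathbb L$.

Let $Y$ be a subsequential limit. By Fubini's theorem, almost every $r$ is a.s. regular for $Y$. Apply Skorokhod's theorem as at the end of Section 4, and then Lemma 1. For every such $r$ and all $s\geq 2r$, (12) yields

$$
\mathbb E\big[f(\overline B_r(Y))\big]=\mathbb E\big[\Phi_s\,f(\overline B_r(\mathcal P))\big]. \tag{13}
$$

As $r'\downarrow r$, the compact sets $\{\ell\le r'\}$ decrease to $\{\ell\le r\}$, and hence converge to it in the GHP sense. So (13) extends to all $r\ge0$ and $s>2r$.

For $r>0$ we may now take $s=2r$, since the right-hand side is the same for all $s\ge2r$. For $r=0$, the hull $\overline B_0(\mathcal P)$ is a single point of mass zero by scaling, and $\mathbb E[\Phi_s]=1=\Phi_0$. Hence $Y$ satisfies (3) for all $r\ge0$, first for continuous $f$ and therefore for all bounded measurable $f$.

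The laws of the hulls determine the laws of the balls, which determine the law of $Y$. So (3) characterizes the law of $Y$, and all subsequential limits have the same law. This is the law of $\mathcal P^h$, and $Y_n\to\mathcal P^h$ in law. ∎

**Remark on conventions.** In [B1] the local distance is a sum over integer radii, and triangulations are reduced to their vertex sets. The convergence holds with those conventions too. By (3), the spheres of integer radius in $\mathcal P^h$ a.s. have no mass, so all balls of integer radius converge jointly. Keeping only the vertices changes each ball by at most $1/n$ in GHP distance.
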